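\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[NLS with damping of arbitrary order]{Global well-posedness for NLS with nonlinear damping of arbitrarily high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear Schr\"odinger equation with a focusing or defocusing power, a damping term of higher order, and a quadratic potential of any signature. We prove that it is globally well-posed in the energy space, in every dimension and with no upper bound on the powers. This includes all energy-supercritical cases. For the focusing cubic equation in three dimensions we also show that the higher order is needed: for every sufficiently weak cubic damping there is a solution which blows up in finite time.
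\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{nls}
\left\{
\begin{aligned}
i\partial_t u+\tfrac12\Delta u&=V(x)u+\lambda|u|^{q-1}u-i\sigma|u|^{p-1}u,\quad (t,x)\in[0,\infty)\times\R^d,\\
u(0)&=u_0,
\end{aligned}\right.
\end{equation}
where $\lambda\in\R$, $\sigma>0$ and $1<q\le p<\infty$. The potential is
\begin{equation}\label{pot}
V(x)=\frac12\sum_{j=1}^d\nu_jx_j^2,\qquad \nu_j\in\R,
\end{equation}
so that each direction may be confining, free or repulsive. The data belong to the energy space
\[
\Sigma=\{u\in H^1(\R^d): xu\in L^2(\R^d)\},\qquad
\|u\|_\Sigma^2=\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2+\|xu\|_{L^2}^2 .
\]

The main example is the cubic equation, $q=3$. For $d=3$ and $p=5$ it describes a Bose--Einstein condensate which loses atoms through three-body recombination. Two-body losses correspond to $p=3$, and higher powers model multi-photon absorption in optics. For $\lambda<0$ the undamped equation has collapsing solutions, and one would like to know which damping terms prevent collapse however small $\sigma$ is.

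Antonelli and Sparber \cite{AS} considered $q=3$, $d\le3$ and $V\ge0$. Their main theorem gives a unique global solution in $C([0,\infty);\Sigma)$ for the energy-critical power $p=5$, $d=3$, together with the bound
\begin{equation}\label{L10}
\int_0^\infty\!\!\int_{\R^3}|u|^{10}\,dx\,dt\le C(\|u_0\|_\Sigma).
\end{equation}
Antonelli, Carles and Sparber \cite{ACS} treated general energy-subcritical powers, and Feng and Zhao \cite{FZ} treated the critical damping $p=\frac{d+2}{d-2}$ for $d\ge3$. See also \cite{Da} for the mass-critical equation and \cite{LS} for subcritical damping with a variable coefficient. These works rest on a local theory obtained from Strichartz estimates, which is not available in $\Sigma$ when $p>\frac{d+2}{d-2}$.

Two problems are explicitly left open in \cite{AS}. One is global well-posedness for repulsive potentials. The other is the existence of blow-up for $p=q=3$ and weak damping. Antonelli and Shakarov \cite{ASh} proved blow-up for equal powers slightly above $1+4/d$. Their argument is perturbative in the power and does not reach the cubic equation in $\R^3$.

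An older line of work uses the monotonicity of $z\mapsto|z|^{p-1}z$. For $V=0$ and $\lambda=0$ it yields unique weak solutions, see Lions \cite{Li}. Okazawa and Yokota \cite{OY} obtained in this way global strong solutions for every $p$ and data in $H^2\cap L^{2p}$. Our existence and uniqueness arguments follow this classical idea. For data in the energy space, however, it gives by itself only weak continuity in that space, both in time and with respect to the data. We show that every weak solution satisfies an exact energy identity, and this leads to well-posedness in $\Sigma$ for all $p>q$ and all potentials \eqref{pot}. We then construct blow-up solutions for $d=p=q=3$.

The results are stated in Section \ref{sec:results}. Damping of higher order is treated in Section \ref{sec:higher}. Section \ref{sec:rest} deals with equal powers and with large times.

\section{Main results}\label{sec:results}

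By a \emph{solution} on $[0,T]$ we mean a function
\[
u\in L^\infty(0,T;\Sigma)\cap L^p_{\rm loc}([0,T]\times\R^d)
\]
which satisfies the equation in the sense of distributions. The second condition only says that the damping term is locally integrable. By the equation, $u$ has a representative which is weakly continuous with values in $\Sigma$. Since $\Sigma$ embeds compactly in $L^2$, we have $u\in C([0,T];L^2)$, and the initial condition makes sense. A global solution is a solution on every $[0,T]$. Constants may depend on $d,p,q,\lambda,\sigma$ and $V$.

\begin{theorem}\label{th:main}
Let $d\ge1$, $1<q<p<\infty$, $\lambda\in\R$, $\sigma>0$, and let $V$ be any potential of the form \eqref{pot}. For every $u_0\in\Sigma$, problem \eqref{nls} has exactly one global solution. It belongs to $C([0,\infty);\Sigma)$, and the map $u_0\mapsto u$ is continuous from $\Sigma$ to $C([0,T];\Sigma)$ for every $T$. Moreover,
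\begin{equation}\label{main1}
\int_0^\infty\!\!\int_{\R^d}|u|^{2p}\,dx\,dt=\frac{\|u_0\|_{L^{p+1}}^{p+1}}{\sigma(p+1)}+\mathcal R,\qquad|\mathcal R|\le C(\|u_0\|_\Sigma),
\end{equation}
both sides being infinite if $u_0\notin L^{p+1}$. For all $u_0\in\Sigma$ and $\tau>0$,
\begin{equation}\label{main2}
\|u(\tau)\|_{L^{p+1}}^{p+1}+\int_\tau^\infty\!\!\int_{\R^d}|u|^{2p}\,dx\,dt\le C(\|u_0\|_\Sigma)\,(1+\tau^{-1}).
\end{equation}
If $V\ge0$, then also
\begin{equation}\label{main3}
\sup_{t\ge0}\int_{\R^d}\big(|\nabla u(t)|^2+V|u(t)|^2\big)\,dx\le C\|u_0\|_\Sigma^2 .
\end{equation}
\end{theorem}

When $(d-2)p\le d+2$ we have $\Sigma\subset L^{p+1}$, so \eqref{main1} contains \eqref{L10}. For larger $p$ the integrability $u(\tau)\in L^{p+1}$ is not assumed, but is created by the damping. The focusing power $q$ may itself be energy-supercritical. The case $\nu_j<0$ answers the question of \cite{AS} on repulsive potentials.

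The proof also covers equal powers if the damping is strong enough.

\begin{corollary}\label{cor:equal}
The conclusions of Theorem \ref{th:main} hold for $q=p>1$, provided that $(p-1)|\lambda|<2\sqrt p\,\sigma$.
\end{corollary}

This is the strict form of a well-known monotonicity condition, see \cite{OY,KS}. For $p=3$ it reads $\sigma>|\lambda|/\sqrt3$. Our second theorem shows that some condition of this kind is necessary.

\begin{theorem}\label{th:blow}
Let $d=p=q=3$, $V=0$ and $\lambda<0$. There is an absolute constant $\eps_0>0$ with the following property. If $0<\sigma<\eps_0|\lambda|$, then there are $T\in(0,\infty)$ and a solution $u\in C([0,T);\Sigma\cap H^2)$ of \eqref{nls} such that
\[
\lim_{t\uparrow T}\,(T-t)^{1/4}\|\nabla u(t)\|_{L^2}\in(0,\infty).
\]
There is no global solution with the same initial datum.
\end{theorem}

For $d\le2$, $p=q=3$ and $V\ge0$, all solutions are global by \cite[Theorem 1.1]{ACS}. Hence, in the setting $q=3$, $d\le3$, $p\ge3$, $V\ge0$, global existence holds for all $u_0$, $V$, $\lambda$ and $\sigma>0$ \emph{if and only if} $(d,p)\ne(3,3)$.

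\begin{remark}
The solution in Theorem \ref{th:blow} is built from an exact self-similar profile of the damped equation; the existence of such profiles is raised as a question in \cite{ASh}. Our profile is close to the ground state, whose mass at scale $L$ is proportional to $L$. It shrinks because the damping removes mass. Without damping, profiles close to the ground state were constructed for slightly mass-supercritical powers in \cite{BMR}. Computer-assisted constructions for the undamped cubic equation are given in \cite{DS,DF}, and \cite{PS,DF} study the Ginzburg--Landau equation. We do not determine the threshold value of $\sigma/|\lambda|$, and we do not prove blow-up for $V\neq0$ or $d\ge4$.
\end{remark}

Finally we describe the behavior for large times. Set $H=-\frac12\Delta+V$ and $U(t)=e^{-itH}$.

\begin{corollary}\label{cor:long}
Let $u$ be as in Theorem \ref{th:main}.
\begin{enumerate}
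\item If all $\nu_j>0$, then $\|u(t)\|_{L^2}^2\le C(\|u_0\|_\Sigma)\,t^{-\frac{4}{(d+2)(p-1)}}$.
\item If some $\nu_j<0$, or if $V=0$ and $q>1+4/d$, then $U(-t)u(t)$ converges in $L^2$ as $t\to\infty$.
\item If $V=0$ and $d=q=3$, then $U(-t)u(t)$ converges in $\Sigma$.
\end{enumerate}
\end{corollary}

Part (1) extends the rate of \cite{ACS} to all powers. By part (3), any damping of order $p>3$ makes every solution of the focusing cubic equation in $\R^3$ scatter in the energy space.

\section{The case of higher order damping}\label{sec:higher}

We write the equation as
\[
\partial_tu+iHu+f(u)=0,\qquad f(z)=\sigma|z|^{p-1}z+i\lambda|z|^{q-1}z .
\]
There is no local theory with which to justify formal computations. We therefore prove each identity directly for an arbitrary solution $u$ on $[0,T]$. Integrals without limits are over $\R^d$.

\subsection{A-priori estimates}

Define real vector fields $\alpha,\beta$ by $\nabla u=(\alpha+i\beta)u/|u|$, with $\alpha=\beta=0$ where $u=0$. Then $\alpha=\nabla|u|$ and $|u|\beta=\im(\bar u\nabla u)$. Put
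\[
I_m(t)=\frac1{m+1}\int|u(t)|^{m+1}.
\]

\begin{lemma}\label{lem:power}
Let $m\ge1$ and assume $|u|^{m-1}|\nabla u|^2\in L^1((0,T)\times\R^d)$. For $0\le s\le t\le T$ we have, as an identity in $[0,\infty]$,
\begin{equation}\label{power}
I_m(t)+\sigma\int_s^t\!\!\int|u|^{p+m}=I_m(s)+\frac{m-1}2\int_s^t\!\!\int|u|^{m-1}\alpha\cdot\beta .
\end{equation}
In particular, every solution satisfies
\begin{equation}\label{mass}
\|u(t)\|_{L^2}^2+2\sigma\int_0^t\!\!\int|u|^{p+1}=\|u_0\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_n(r)=\min(r^{m-1},n^m/r)$ and $\Phi_n(r)=\int_0^r\varphi_n(\rho)\rho\,d\rho$. The gradient of $z\mapsto\Phi_n(|z|)$ is the bounded Lipschitz function $g_n(z)=\varphi_n(|z|)z$. For $0\le\chi\in C_c^\infty(\R^d)$ we claim that
\[
\Big[\int\chi\,\Phi_n(|u|)\Big]_s^t+\sigma\int_s^t\!\!\int\chi\,\varphi_n(|u|)|u|^{p+1}
=\frac12\im\int_s^t\!\!\int\nabla\big(\chi\,\overline{g_n(u)}\big)\cdot\nabla u .
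\]
To see this, mollify the equation in $x$, multiply by $\chi\overline{g_n(u_\delta)}$, where $u_\delta$ is the mollified solution, and integrate the real part. As $\delta\to0$, we have $\nabla u_\delta\to\nabla u$ in $L^2_{t,x}$, and the mollifications of $iVu+f(u)$ converge in $L^1_{\rm loc}$. Also $g_n(u_\delta)\to g_n(u)$ boundedly a.e.\ and weakly in $L^2_tH^1_x$. The claim follows.

Now let $\chi\uparrow1$ with $\|\nabla\chi\|_{L^\infty}\to0$. The right-hand side tends to
\[
\frac12\int_s^t\!\!\int|u|\varphi_n'(|u|)\,\alpha\cdot\beta .
\]
We have $\varphi_n(r)\uparrow r^{m-1}$ and $|r\varphi_n'(r)|\le mr^{m-1}$. So \eqref{power} follows as $n\to\infty$, by dominated convergence in this term and monotone convergence in the other three. The case $m=1$ is \eqref{mass}.
\end{proof}

Let $f'(z)$ be the real differential of $f$, and consider the real quadratic form $D_z(w)=\re(\bar w\,f'(z)w)$. If $w=(w_1+iw_2)z/|z|$ with $w_1,w_2\in\R$, then
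\begin{equation}\label{form}
D_z(w)=\sigma|z|^{p-1}(pw_1^2+w_2^2)+\lambda(q-1)|z|^{q-1}w_1w_2 .
\end{equation}
Since $q<p$, there are $c>0$ and $K\ge0$ with
\begin{equation}\label{coer}
D_z(w)+K|w|^2\ge c|z|^{p-1}|w|^2 .
\end{equation}
We also set $G_m(z)=|z|^{(m-1)/2}z$ and
\[
D(z,z')=\re\big[\overline{(z-z')}(f(z)-f(z'))\big]=\int_0^1D_{z'+\theta(z-z')}(z-z')\,d\theta .
\]
For $m\geq1$, both $|G_m(z)-G_m(z')|^2/|z-z'|^2$ and $\int_0^1|z'+\theta(z-z')|^{m-1}d\theta$ are comparable to $(|z|+|z'|)^{m-1}$. Hence
\begin{equation}\label{two}
\begin{aligned}
c|G_p(z)-G_p(z')|^2&\le D(z,z')+K|z-z'|^2\\
&\le C\big(|G_p(z)-G_p(z')|^2+|z-z'|^2\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:diff}
Any two solutions $u,v$ satisfy
\begin{equation}\label{diff}
\|u(t)-v(t)\|_{L^2}^2+2\int_0^t\!\!\int D(u,v)=\|u(0)-v(0)\|_{L^2}^2 .
\end{equation}
Consequently $\|u(t)-v(t)\|_{L^2}\le e^{Kt}\|u(0)-v(0)\|_{L^2}$.
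\end{lemma}

\begin{proof}
By \eqref{mass}, $w=u-v$ lies in $L^2(0,T;\Sigma)\cap L^{p+1}_{t,x}$. Since $|f(z)|\le C(|z|+|z|^p)$, the derivative $\partial_tw$ lies in the dual space $L^2(0,T;\Sigma^*)+L^{(p+1)/p}_{t,x}$. Mollification in time then gives $\frac d{dt}\|w\|_{L^2}^2=2\re\langle\partial_tw,w\rangle$. As $\re\langle iHw,w\rangle=0$, this is \eqref{diff}. The last claim follows from \eqref{two} and Gronwall's lemma.
\end{proof}

We shall compare $u$ with its translates in phase space. Let $\xi:\R\to\R^d$ solve $\ddot\xi_j=-\nu_j\xi_j$, and define
\begin{gather*}
Z(t)=i\dot\xi(t)\cdot x-\xi(t)\cdot\nabla,\\
\cT_h(t)\psi=e^{hZ(t)}\psi=e^{i(h\dot\xi\cdot x-h^2\xi\cdot\dot\xi/2)}\,\psi(x-h\xi),\qquad h\in\R .
\end{gather*}
These operators are standard for quadratic potentials, cf.\ \cite{Car}. A direct computation shows that $\cT_h$ commutes with $\partial_t+iH$. Thus $\cT_h(t)U(t)=U(t)\cT_h(0)$, and likewise for $Z$. Since $f(\cT_hu)=\cT_hf(u)$, the function $\cT_hu$ is a solution whenever $u$ is.

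Let $Z_1,\dots,Z_{2d}$ be the operators of this type whose values at $t=0$ are the $\partial_j$ and the $ix_j$. At each time they are related to $\partial_j,ix_j$ by an invertible real matrix, which is smooth in $t$. The group $U(t)$ preserves the Schwartz class, is strongly continuous on $\Sigma$, and satisfies
\begin{equation}\label{norm}
\|U(-t)\psi\|_\Sigma^2=\|\psi\|_{L^2}^2+\sum_{k=1}^{2d}\|Z_k(t)\psi\|_{L^2}^2 .
\end{equation}
The following identity is the central point of the proof.

\begin{proposition}\label{prop:id}
For every solution and every $Z$ as above, $|u|^{p-1}|Zu|^2$ is integrable on $(0,T)\times\R^d$, and
\begin{equation}\label{id}
\|Zu(t)\|_{L^2}^2+2\int_0^t\!\!\int D_u(Zu)=\|Z(0)u_0\|_{L^2}^2,\qquad0\le t\le T .
\end{equation}
Moreover,
\begin{equation}\label{local}
\sup_{[0,T]}\|u\|_\Sigma^2+\int_0^T\!\!\int|u|^{p-1}\big(|u|^2+|\nabla u|^2+|xu|^2\big)\le C_T\|u_0\|_\Sigma^2 .
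\end{equation}
\end{proposition}

\begin{proof}
Since $u(t)\in\Sigma$, the quotients $h^{-1}(\cT_hu-u)(t)$ converge in $L^2$ to $Zu(t)$ for every $t$, and their norms are at most $\|Zu(t)\|_{L^2}$. So they also converge in $\mathcal H=L^2((0,T)\times\R^d)$, and a.e.\ along a sequence $h\to0$.

Apply \eqref{diff} with $v=\cT_hu$ and divide by $h^2$. We have $G_p(\cT_hu)=\cT_hG_p(u)$, and $G_p(u)\in\mathcal H$ by \eqref{mass}. The lower bound in \eqref{two} shows that $h^{-1}(\cT_h-1)G_p(u)$ is bounded in $\mathcal H$. But $(\cT_h)_{h\in\R}$ is a strongly continuous unitary group on $\mathcal H$. By the spectral theorem, $G_p(u)$ belongs to the domain of its generator, and these quotients converge \emph{strongly} in $\mathcal H$.

Along the chosen sequence, $h^{-2}D(u,\cT_hu)\to D_u(Zu)$ a.e., because $f$ is $C^1$. By \eqref{two}, these functions are dominated in absolute value by a sequence which converges in $L^1_{t,x}$. Hence they converge in $L^1_{t,x}$, which proves \eqref{id}. The remaining claims follow from \eqref{coer}, Gronwall's lemma and \eqref{mass}, on taking $Z=Z_1,\dots,Z_{2d}$.
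\end{proof}

For bounds uniform in time we adapt the modified energy of \cite{AS}. In a repulsive direction the usual energy has no sign, and we replace it by a quantity which decays under the linear flow. Set
\[
\mu_j=\sqrt{\max(-\nu_j,0)},\qquad\mu=\sum_j\mu_j,\qquad A_j=\partial_j-i\mu_jx_j,
\]
and
\[
V_+=\frac12\sum_j\max(\nu_j,0)x_j^2,\qquad E_{\rm lin}(t)=\int\frac12|Au|^2+V_+|u|^2 .
\]

\begin{proposition}\label{prop:energy}
If $u_0\in\Sigma\cap L^{p+1}$, then for $0\le t\le T$,
\begin{equation}\label{energy}
E_{\rm lin}(t)+I_p(t)+\int_0^t\!\!\int|u|^{2p}\le C\big(\|u_0\|_\Sigma^2+I_p(0)\big)+C\mu\int_0^t\!\!\int|u|^{q+1},
\end{equation}
where $C$ does not depend on $T$. Both sides are finite.
\end{proposition}

\begin{proof}
If $\nu_j\le0$, use \eqref{id} with $\xi=e^{\mu_jt}e_j$, for which $Z=-e^{\mu_jt}A_j$. If $\nu_j=\omega^2>0$, add the identities for $\xi=\cos(\omega t)e_j$ and $\xi=\sin(\omega t)e_j$. The corresponding pair of operators is a real orthogonal transform of $(\partial_j,i\omega x_j)$, and $D_u(i\omega x_ju)=\sigma\omega^2x_j^2|u|^{p+1}$. Summing over $j$, we find that $E_{\rm lin}$ is absolutely continuous and
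\begin{equation}\label{Elin}
\frac d{dt}E_{\rm lin}=-\sum_j\mu_j\|A_ju\|_{L^2}^2-2\sigma\int V_+|u|^{p+1}-\sum_j\int D_u(A_ju).
\end{equation}
We have $Au=(\alpha+i\tilde\beta)u/|u|$ with $\tilde\beta_j=\beta_j-\mu_jx_j|u|$. By \eqref{local}, Lemma \ref{lem:power} applies for $1\le m\le p$, and for a.e.\ $t$ we may integrate by parts to get $\int x_j|u|^m\partial_j|u|=-I_m$. Since $I_m(0)<\infty$, the function $I_m$ is absolutely continuous and
\begin{equation}\label{Im}
\frac d{dt}I_m=\frac{m-1}2\int|u|^{m-1}\alpha\cdot\tilde\beta-\frac{m-1}2\mu I_m-\sigma\int|u|^{p+m}.
\end{equation}

Let $E_\kappa=E_{\rm lin}+2\lambda I_q+\kappa I_p$ with $\kappa=2\sigma/(p-1)$. By \eqref{form}, the terms containing $|u|^{q-1}\alpha\cdot\tilde\beta$ cancel in $\frac d{dt}E_\kappa$. The term $\sigma|u|^{p-1}\alpha\cdot\tilde\beta$ is absorbed by $-\sigma|u|^{p-1}(p|\alpha|^2+|\tilde\beta|^2)$. As $p+1<p+q<2p$, we obtain
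\begin{align*}
\frac d{dt}E_\kappa&\le-\kappa\sigma\int|u|^{2p}+2|\lambda|\sigma\int|u|^{p+q}+|\lambda|(q-1)\mu I_q\\
&\le-\frac{\kappa\sigma}2\int|u|^{2p}+C\int|u|^{p+1}+C\mu I_q .
\end{align*}
Integrate in time, and use \eqref{mass} and $2|\lambda|I_q\le\frac\kappa2I_p+C\|u\|_{L^2}^2$.
\end{proof}

\subsection{Strichartz estimates}

The last term in \eqref{energy} is present only when $V$ has a repulsive direction. We control it by dispersion. Call $r>2$ a \emph{global exponent} if
\[
\|U(t)\psi\|_{L^r(\R\times\R^d)}\le C\|\psi\|_{L^2},\qquad
\Big\|\int_{-\infty}^tU(t-s)F(s)\,ds\Big\|_{L^r_{t,x}}\le C\|F\|_{L^{r'}_{t,x}} .
\]
For $V=0$, the exponent $r=2+4/d$ is global \cite{Caz}. The next lemma is a simple variant of the estimates in \cite{Car}.

\begin{lemma}\label{lem:str}
If some $\nu_j<0$, then every $r\in(2,2+4/d)$ is a global exponent.
\end{lemma}

\begin{proof}
Let $\ddot s_j=-\nu_js_j$, $s_j(0)=0$, $\dot s_j(0)=1$. Mehler's formula gives the bound $\|U(t)\|_{L^1\to L^\infty}\le C\prod_j|s_j(t)|^{-1/2}$. By interpolation,
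\[
\|U(t)\|_{L^{r'}\to L^r}\le k(t):=C\prod_j|s_j(t)|^{\frac1r-\frac12}.
\]
Since $d(r-2)/4<1$ and one of the $s_j$ grows exponentially, H\"older's inequality gives
\[
\int_n^{n+1}k^{r/2}\,dt\le C\prod_j\Big(\int_n^{n+1}|s_j|^{-d(r-2)/4}\,dt\Big)^{1/d}\le Ce^{-c|n|}.
\]
So $k\in L^{r/2}(\R)$. Young's inequality in time gives the second estimate, and the $TT^*$ argument gives the first.
\end{proof}

\begin{lemma}\label{lem:abs}
Let $r<q+1$ be a global exponent. For every $\delta>0$ and every compact interval $J\subset[0,T]$,
\[
\int_J\!\int\big(|u|^r+|f(u)|^{r'}\big)\le C(\delta,\|u_0\|_{L^2})+\delta\int_J\!\int|u|^{2p},
\]
with a constant independent of $J$ and $T$.
\end{lemma}

\begin{proof}
We may assume that the last integral is finite. For $\eta\in(0,1)$ put $F=f(u)\mathbf 1_{\{|u|>\eta\}}$, so that $|f(u)-F|\le C\eta^{q+1-r}|u|^{r-1}$. Since $pr'<2p$, for every $\delta'>0$ we have
\begin{equation}\label{Y}
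Y:=\int_J\!\int|F|^{r'}\le\delta'\int_J\!\int|u|^{2p}+C_{\eta,\delta'}\int_J\!\int|u|^{p+1}.
\end{equation}
Divide $J$ into at most $1+Y$ intervals on each of which $\|F\|_{L^{r'}_{t,x}}\le1$. On such an interval $[s,s']$, the function $y(t)=\|u\|_{L^r([s,t]\times\R^d)}$ is finite and continuous, by \eqref{mass} and $2<r<p+1$. Duhamel's formula yields
\[
y\le M+C\eta^{q+1-r}y^{r-1},\qquad M=C(1+\|u_0\|_{L^2}).
\]
Fix $\eta$ small in terms of $M$. Then $y\le2M$ by continuity. Summing over the intervals, we bound the left-hand side of the claim by $C(M)(1+Y)$. Now choose $\delta'$ small in \eqref{Y} and use \eqref{mass}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Uniqueness is contained in Lemma \ref{lem:diff}.

\smallskip\noindent\emph{Existence.}
Let $m_n(z)=\min(|z|,n)$ and $f_n(z)=(\sigma m_n(z)^{p-1}+i\lambda m_n(z)^{q-1})z$. This function is globally Lipschitz. So the equation with $f_n$ in place of $f$ has a mild solution $u_n\in C([0,\infty);L^2)$, and $U(-t)u_n(t)$ is $C^1$ with values in $L^2$. We have
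\[
\|u_n(t)\|_{L^2}^2+2\sigma\int_0^t\!\!\int m_n(u_n)^{p-1}|u_n|^2=\|u_0\|_{L^2}^2 .
\]
Since $(m_n^{p-1}|z|)^{(p+1)/p}\le m_n^{p-1}|z|^2$ and $|f_n(z)|\le C(1+m_n^{p-1})|z|$, the sequence $f_n(u_n)$ is bounded in $L^{(p+1)/p}_{\rm loc}([0,\infty)\times\R^d)$.

For $|z|>n$ we have $\re(\bar wf_n'(z)w)\ge0$. Together with \eqref{coer}, this gives
\[
\re\big[\overline{(z-z')}(f_n(z)-f_n(z'))\big]\ge-K|z-z'|^2 .
\]
As $\cT_hu_n$ is also a mild solution, $\|(\cT_h-1)u_n(t)\|_{L^2}\le e^{Kt}|h|\,\|Z(0)u_0\|_{L^2}$. Letting $h\to0$ and using \eqref{norm}, we see that $u_n$ is bounded in $L^\infty(0,T;\Sigma)$.

Thus the $u_n$ take values in a fixed compact subset of $L^2$. By the equation, they are equicontinuous when paired with any test function. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];L^2)$ for every $T$, and a.e. The limit $u$ is in $L^\infty(0,T;\Sigma)$, and in $L^{p+1}_{t,x}$ by Fatou's lemma. By Vitali's theorem $f_n(u_n)\to f(u)$ in $L^1_{\rm loc}$. So $u$ is a global solution.

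\smallskip\noindent\emph{Continuity.}
Let now $u_n$ be solutions of \eqref{nls} with $u_n(0)\to u_0$ in $\Sigma$, and let $t_n\to t$ in $[0,T]$. We show that $u_n(t_n)\to u(t)$ in $\Sigma$. This gives both continuity in time and continuous dependence in $C([0,T];\Sigma)$. It is enough to argue along a subsequence.

By Lemma \ref{lem:diff} and \eqref{local}, we may assume that $u_n\to u$ in $C([0,T];L^2)$ and a.e., and that $Z_ku_n\rightharpoonup Z_ku$ in $L^2_{t,x}$. The form $\tilde D_z(w)=D_z(w)+K|w|^2$ is nonnegative and continuous in $z$. By \eqref{id},
\begin{equation}\label{weighted}
e^{-2Kt_n}\|Z_ku_n(t_n)\|_{L^2}^2+2\int_0^{t_n}\!\!\int e^{-2Ks}\tilde D_{u_n}(Z_ku_n)=\|Z_ku_n(0)\|_{L^2}^2,
\end{equation}
and the same identity holds for $u$ and $t$.

By Egorov's theorem, $(0,t)\times\R^d$ is, up to a null set, an increasing union of sets $E\subset(0,t')\times\R^d$, with $t'<t$ depending on $E$, on which $u$ is bounded and $u_n\to u$ uniformly. On $E$ we may replace $\tilde D_{u_n}$ by $\tilde D_u$ with an error tending to zero, and then use weak lower semicontinuity. Hence the lower limit of the integral in \eqref{weighted} is at least the corresponding integral for $u$. Comparing the two identities gives
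\[
\limsup_n\|Z_ku_n(t_n)\|_{L^2}\le\|Z_ku(t)\|_{L^2}.
\]
Now $U(-t_n)u_n(t_n)$ converges to $U(-t)u(t)$ in $L^2$ and weakly in $\Sigma$. By \eqref{norm} it converges strongly in $\Sigma$, and the claim follows.

\smallskip\noindent\emph{Global bounds.}
Suppose first that $u_0\in L^{p+1}$. If $\mu>0$, Lemma \ref{lem:str} provides a global exponent $r<q+1$. Since $|u|^{q+1}\le|u|^r+|u|^{p+1}$, Lemma \ref{lem:abs} with small $\delta$ and \eqref{mass} allow us to absorb the last term of \eqref{energy}. In all cases,
\begin{equation}\label{global}
\sup_{t\ge0}\big(E_{\rm lin}(t)+I_p(t)\big)+\int_0^\infty\!\!\int|u|^{2p}\le C\big(\|u_0\|_\Sigma^2+I_p(0)\big)+\mu\,C(\|u_0\|_{L^2}).
\end{equation}
For general $u_0\in\Sigma$, \eqref{mass} gives a time $t_0\in(0,\min(\tau,1))$ with
\[
I_p(t_0)\le C(1+\tau^{-1})\|u_0\|_{L^2}^2 ,
\]
and $\|u(t_0)\|_\Sigma\le C\|u_0\|_\Sigma$ by \eqref{local}. Applying \eqref{global} to $u(t_0+\cdot)$ proves \eqref{main2}. If $V\ge0$, then $\mu=0$, and the same argument with $\tau=1$, together with \eqref{local} on $[0,1]$, proves \eqref{main3}. Finally, \eqref{power} and \eqref{local} give
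\[
\sigma\int_0^1\!\!\int|u|^{2p}=I_p(0)-I_p(1)+O(\|u_0\|_\Sigma^2).
\]
Combined with \eqref{main2} for $\tau=1$, this is \eqref{main1}. \qed

\section{Proofs for equal powers and the long-time behavior}\label{sec:rest}

\begin{proof}[Proof of Corollary \ref{cor:equal}]
Since $pw_1^2+w_2^2\ge2\sqrt p\,|w_1w_2|$, formula \eqref{form} shows that \eqref{coer} holds with $K=0$. The proofs of existence, uniqueness and continuity, and those of \eqref{local}, \eqref{Elin} and \eqref{Im}, use only \eqref{coer} and $q\le p$. For small $\kappa>0$ the last two identities give $\frac d{dt}(E_{\rm lin}+\kappa I_p)\le-\kappa\sigma\int|u|^{2p}$ when $u_0\in L^{p+1}$. This yields \eqref{global}, and the rest of the proof is unchanged.
\end{proof}

\subsection{A self-similar profile for cubic damping}

In the setting of Theorem \ref{th:blow}, write $u(t,x)=|\lambda|^{-1/2}\tilde u(t,\sqrt2x)$ and drop the tilde. With $\eps=\sigma/|\lambda|$ the equation becomes
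\begin{equation}\label{cubic}
\mathcal E(u):=i\partial_tu+\Delta u+(1+i\eps)|u|^2u=0,\qquad x\in\R^3 .
\end{equation}
For $a>0$ and $t<0$, the function
\begin{equation}\label{ss}
u_*(t,x)=L^{-1-i/a}Q(x/L),\qquad L=\sqrt{2a|t|},
\end{equation}
solves \eqref{cubic} if and only if
\begin{equation}\label{prof}
M_aQ=(1+i\eps)|Q|^2Q,\qquad M_a=1-\Delta-ia\Lambda,\quad\Lambda=1+y\cdot\nabla .
\end{equation}

\begin{proposition}\label{prop:prof}
For every sufficiently small $\eps>0$ there are $a>0$ and a smooth radial solution $Q\not\equiv0$ of \eqref{prof} such that $|\partial^\gamma Q(y)|\le C_\gamma\langle y\rangle^{-1-|\gamma|}$ for all $\gamma$.
\end{proposition}

We use the following classical facts \cite{Kw,We}, see also \cite{CGNT}. The equation $-\Delta\phi+\phi=\phi^3$ has a positive radial Schwartz solution in $\R^3$. On real radial $H^2$ functions, $L_+=1-\Delta-3\phi^2$ is injective, and the kernel of $L_-=1-\Delta-\phi^2$ is spanned by $\phi$.

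\begin{proof}
\emph{Step 1: inverting $M_a$.} On Schwartz functions, $-iM_a$ generates the group
\[
S_a(s)F(y)=e^{-(a+i)s}\big(e^{i\tau\Delta}F\big)(e^{-as}y),\qquad\tau=\frac{1-e^{-2as}}{2a}.
\]
For $s>0$ the dispersive estimate gives $\|S_a(s)F\|_{L^4}\le Ce^{-as/4}\tau^{-3/4}\|F\|_{L^{4/3}}$. So $R_a=i\int_0^\infty S_a(s)\,ds$ satisfies
\begin{equation}\label{R1}
\|R_aF\|_{L^4}\le Ca^{-1/4}\|F\|_{L^{4/3}} .
\end{equation}
It preserves radial symmetry. For Schwartz $F$, integrating $\partial_sS_a(s)F$ gives $M_aR_aF=R_aM_aF=F$, and $a\mapsto R_aF\in L^4$ is continuous on $(0,\infty)$ by dominated convergence. By density, this continuity and the identity $M_aR_aF=F$ extend to $F\in L^{4/3}$.

Let $R_0=(1-\Delta)^{-1}$. Its kernel $k$ belongs to $L^2$, so $R_0$ maps $L^{4/3}$ to $L^4$. For Schwartz $F$, apply $R_a$ to $M_aR_0F=F-ia\Lambda R_0F$. This gives $(R_a-R_0)F=iaR_a\Lambda R_0F$. Since $\langle y\rangle(|k|+|\nabla k|)\in L^1$, we conclude by density that
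\begin{equation}\label{R2}
\|(R_a-R_0)F\|_{L^4}\le Ca^{3/4}\|\langle y\rangle F\|_{L^{4/3}} .
\end{equation}

\emph{Step 2: a branch of profiles.} We fix a small $a>0$ and treat $\eps$ as an unknown. Let $X$ be the space of complex radial $L^4$ functions, regarded as a real Banach space, and let $X_0=\{g\in X:\im\int g\phi^3=0\}$. For $\zeta=(g,\eps)\in X_0\times\R$ and $Q=\phi+g$, write
\[
(1+i\eps)|Q|^2Q=\phi^3+B\zeta+N(\zeta),\qquad B\zeta=\phi^2(2g+\bar g)+i\eps\phi^3 .
\]
Then $N(0)=0$. By H\"older's inequality, $N$ is Lipschitz from the ball of radius $\rho\le1$ into $L^{4/3}$, with constant $C\rho$.

The operator $\mathcal A\zeta=g-R_0B\zeta$ is an isomorphism from $X_0\times\R$ onto $X$. Indeed, $R_0B$ is compact, so $\mathcal A$ is Fredholm of index zero. If $\mathcal A\zeta=0$, then $g\in H^2$, $L_+\re g=0$ and $L_-\im g=\eps\phi^3$. Pairing the last equation with $\phi$ gives $\eps=0$. Hence $g\in i\R\phi$, and $g=0$ because $g\in X_0$.

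Since $\phi=R_0\phi^3$, the equation
\begin{equation}\label{mild}
Q=R_a\big((1+i\eps)|Q|^2Q\big),
\end{equation}
which implies \eqref{prof}, is equivalent to
\[
\zeta=\mathcal A^{-1}\big[(R_a-R_0)(\phi^3+B\zeta)+R_aN(\zeta)\big].
\]
By \eqref{R1} and \eqref{R2}, the right-hand side is $O(a^{3/4})$ at $\zeta=0$, and it has Lipschitz constant $O(a^{1/4})$ on the ball of radius $a^{1/2}$. For small $a$ it has a unique fixed point $\zeta(a)$ in this ball, and $\|\zeta(a)\|\le Ca^{3/4}$. In particular $Q\ne0$. The fixed point is interior to the ball and the contraction is uniform, so $\zeta(a)$ is continuous in $a$ by Step 1.

Equation \eqref{prof} reads $(1-\Delta)g-ia\Lambda(\phi+g)=B\zeta+N(\zeta)$. Pair its imaginary part with $\phi$. Using $L_-\phi=0$ and $\int\phi\Lambda\phi=-\frac12\|\phi\|_{L^2}^2$, we get
\[
\eps(a)\|\phi\|_{L^4}^4=\frac a2\|\phi\|_{L^2}^2+O\big(a\|\zeta\|+\|\zeta\|^2\big)=\frac a2\|\phi\|_{L^2}^2+O(a^{3/2}).
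\]
By the intermediate value theorem, $\eps(a)$ takes every sufficiently small positive value. From now on $a$ and $\eps>0$ are fixed, and constants may depend on them.

\emph{Step 3: bounded derivatives.} Put $F=(1+i\eps)|Q|^2Q$. Since $F\in L^{4/3}\subset H^{-1}$, interior elliptic regularity gives $Q\in H^1_{\rm loc}$, then $Q\in H^2_{\rm loc}$, and then $Q\in C^\infty$. We show by induction that $Q\in W^{j,4}$ for all $j\geq0$.

Assume this for some $j$, so that $F\in W^{j,4/3}$. Let $|\gamma|=j$, $\delta_hg=g(\cdot+h)-g$, and
\[
n(\rho)=\sup_{|h|\le\rho}\|\delta_h\partial^\gamma Q\|_{L^4}<\infty,\qquad0<\rho\le1 .
\]
We have $\delta_h\partial^\gamma S_a(s)=e^{-jas}S_a(s)\delta_{e^{-as}h}\partial^\gamma$. So \eqref{mild} gives
\[
n(\rho)\le C\sup_{|h|\le\rho}\|\delta_h\partial^\gamma F\|_{L^{4/3}} .
\]
By Leibniz' rule, $\delta_h\partial^\gamma F$ is a sum of products of three derivatives of $Q$ or $\bar Q$, possibly translated by $h$, one of which carries $\delta_h$. If that factor has order less than $j$, the product is $O(\rho)$ in $L^{4/3}$. Otherwise the other two factors are undifferentiated, and we use the smoothness of $Q$ for $|y|\le R$ and H\"older's inequality for $|y|>R$. Thus
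\[
n(\rho)\le C_R\,\rho+C\|Q\|_{L^4(|y|>R-1)}^2\,n(\rho).
\]
Taking $R$ large gives $n(\rho)\le C\rho$, so $Q\in W^{j+1,4}$. By Sobolev embedding, $Q$ belongs to the space $C_b^\infty$ of functions with bounded derivatives of all orders.

\emph{Step 4: decay.} Let $r=|y|$ and $\theta=r\partial_r$. Equation \eqref{prof} can be written as $ia\theta Q=(1-ia)Q-\Delta Q-F$, and $\theta\Delta=\Delta(\theta-2)$. By induction, $\theta^jQ\in C_b^\infty$ for every $j$. Since $r^2\Delta Q=(\theta^2+\theta)Q$, the function $P=rQ$ satisfies
\begin{equation}\label{P}
ia\,\theta P=P-(1+i\eps)|Q|^2P-r^{-1}(\theta^2+\theta)Q .
\end{equation}
Multiply by $\bar P$ and take the imaginary part. As $\eps>0$, we get $\partial_r|P|^2\le Cr^{-2}|P|$, so $P$ is bounded. Applying powers of $\theta$ to \eqref{P}, we see inductively that each $\theta^jP$ is bounded for $r\ge1$. This gives the asserted bounds.
\end{proof}

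\subsection{Proof of Theorem \ref{th:blow}}

The function $u_*$ in \eqref{ss} need not belong to $L^2$. We cut it off and correct the error by solving backwards from the singular time, in the spirit of \cite{BW}. By Proposition \ref{prop:prof},
\begin{equation}\label{ustar}
|\partial_x^\gamma u_*(t,x)|\le C_\gamma\big(|t|^{1/2}+|x|\big)^{-1-|\gamma|}.
\end{equation}
By \eqref{cubic}, all space-time derivatives of $u_*$ are then bounded for $|x|\ge1/2$. So $u_*$ extends smoothly to $t=0$ in that region.

Let $\mathcal C$ be the set of smooth functions on $[-1,0]\times\R^3$ supported in $\{1\le|x|\le2\}$. Choose a smooth $\chi$ with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$, and put $v_0=\chi u_*$. Then $\mathcal E(v_0)\in\mathcal C$. Suppose that $v_n-v_0\in\mathcal C$ and $\mathcal E(v_n)=t^ne_n$ with $e_n\in\mathcal C$. Then
\[
v_{n+1}=v_n+\frac{i\,t^{n+1}}{n+1}\,e_n(0,x)
\]
has the same properties with $n+1$ in place of $n$. Indeed, $i\partial_t$ of the correction is $-t^ne_n(0,x)$, and all the other new terms belong to $t^{n+1}\mathcal C$.

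We seek a solution $u=v_n+w$ on $[-T,0)$, with $n\ge3$ and $T\le1$ to be chosen. It suffices to solve
\begin{equation}\label{back}
w(t)=-i\int_t^0e^{i(t-s)\Delta}\big[s^ne_n(s)+\mathcal N(w)(s)\big]\,ds,
\end{equation}
where $\mathcal N(w)=(1+i\eps)\big(|v_n+w|^2(v_n+w)-|v_n|^2v_n\big)$. On the algebra $\mathcal Y=\Sigma\cap H^2$ consider the norms
\[
\|w\|_t=\|xw\|_{L^2}+\sum_{|\gamma|\le2}|t|^{|\gamma|/2}\|\partial^\gamma w\|_{L^2},\qquad-1\le t<0,
\]
and let $\|\cdot\|_{\mathcal Y}$ be the one with $t=-1$. Then $|t|\,\|w\|_{\mathcal Y}\le\|w\|_t\le\|w\|_{\mathcal Y}$. From $xe^{i\tau\Delta}=e^{i\tau\Delta}(x-2i\tau\nabla)$ we get
\begin{equation}\label{prop}
\|e^{i(t-s)\Delta}w\|_t\le3\|w\|_t\le3\frac{|t|}{|s|}\|w\|_s,\qquad -1\le t\le s<0 .
\end{equation}
If $T$ is small in terms of $n$, then \eqref{ustar} gives
\[
\|\partial^\gamma v_n(s)\|_{L^\infty}\le C|s|^{-(1+|\gamma|)/2}\qquad(|\gamma|\le2,\ -T\le s<0),
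\]
with $C$ \emph{independent of $n$}. Let $\|w\|_s,\|\tilde w\|_s\le|s|^n$. We estimate the linear part of $\mathcal N$ by Leibniz' rule, and the quadratic and cubic parts in $\mathcal Y$. This gives
\begin{align*}
\|\mathcal N(w)-\mathcal N(\tilde w)\|_s&\le C\big(|s|^{-1}+|s|^{n-7/2}+|s|^{2n-3}\big)\|w-\tilde w\|_s\\
&\le C_*|s|^{-1}\|w-\tilde w\|_s,
\end{align*}
with $C_*$ independent of $n$.

Consider the set of $w\in C([-T,0);\mathcal Y)$ for which the norm $\sup_t|t|^{-n}\|w(t)\|_t$ is at most one. By \eqref{prop}, the right-hand side of \eqref{back} has Lipschitz constant at most $3C_*/(n-1)$ on this set, and its norm at $w=0$ is at most $C_nT$. Choose first $n$ large and then $T$ small. The contraction principle gives a solution $w$.

Thus $u=v_n+w\in C([-T,0);\mathcal Y)$ solves \eqref{cubic}. By \eqref{ustar}, $\nabla(u-u_*)$ is bounded in $L^2$, whereas
\[
\|\nabla u_*(t)\|_{L^2}=(2a|t|)^{-1/4}\|\nabla Q\|_{L^2},\qquad0<\|\nabla Q\|_{L^2}<\infty .
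\]
A translation in time gives the required solution. If $v$ is any solution with the same datum, then on compact subintervals of $[0,T)$ both are bounded in $L^4$, and the dispersive estimate yields
\[
\|(u-v)(t)\|_{L^4}\le C\int_0^t(t-s)^{-3/4}\|(u-v)(s)\|_{L^4}\,ds .
\]
Hence $v=u$, and $v$ cannot be global. \qed

\subsection{Proof of Corollary \ref{cor:long}}

(1) We argue as in \cite{ACS}. Let $M(t)=\|u(t)\|_{L^2}^2$. By \eqref{main3}, $\|xu(t)\|_{L^2}^2\le C_0$ for all $t$. So for every $R>0$,
\[
M\le CR^{d(p-1)/(p+1)}\|u\|_{L^{p+1}}^2+C_0R^{-2}.
\]
Take $R^2=2C_0/M$. Then \eqref{mass} gives $M'\le-cM^{1+(d+2)(p-1)/4}$, and the claim follows by integration.

(2) In both cases there is a global exponent $r<q+1$. By Lemma \ref{lem:abs} and \eqref{main2}, $u\in L^r$ and $f(u)\in L^{r'}$ on $(1,\infty)\times\R^d$. By Duhamel's formula and the dual Strichartz estimate, $U(-t)u(t)$ converges in $L^2$ to some $u_+$.

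(3) Let $Z$ be one of the $Z_k$, and put $w=Zu$ and $b=\min(|u|,1)$. We first show that
\begin{equation}\label{tail}
\int_0^\infty\!\!\int\big(|u|^2+|u|^{p-1}\big)|w|^2<\infty .
\end{equation}
For $1\le T<T'<\infty$ let
\[
X=\|bw\|_{L^2_{t,x}},\qquad Y=\big\||u|^{(p-1)/2}w\big\|_{L^2_{t,x}},
\]
where norms are taken over $(T,T')\times\R^3$. Both are finite. By \eqref{form} we have $D_u(w)\ge(\frac\sigma2|u|^{p-1}-Cb^2)|w|^2$, so \eqref{id} gives $Y\le C\|w(T)\|_{L^2}+CX$.

By \eqref{local} the chain rule applies to $f(u)$, and $\partial_tw+iHw=-f'(u)w$. Split $f'(u)w=F_1+F_2$ according to whether $|u|\le1$ or $|u|>1$. Then
\[
\|F_1\|_{L^{10/7}_{t,x}}\le C\|b\|_{L^5_{t,x}}X,\qquad\|F_2\|_{L^{4/3}_{t,x}}\le C\|u\|_{L^{2p}_{t,x}}^{p/2}\,Y .
\]
The Duhamel operator maps $L^{10/7}_{t,x}$ to $L^{10/3}_{t,x}$. By the dispersive estimate and the Hardy--Littlewood--Sobolev inequality, it also maps $L^{4/3}_{t,x}$ to $L^2_tL^4_x$. Therefore
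\[
X\le C\|b\|_{L^5_{t,x}}\|w(T)\|_{L^2}+C\|b\|_{L^5_{t,x}}^2X+C\|b\|_{L^\infty_tL^4_x}\|u\|_{L^{2p}_{t,x}}^{p/2}\,Y .
\]
We have $b^4\le|u|^2$ and $b^5\le|u|^{10/3}$. By \eqref{main2} and the proof of (2), the coefficients of $X$ and $Y$ on the right tend to zero as $T\to\infty$, uniformly in $T'$. For a fixed large $T$ we get $X+Y\le C\|w(T)\|_{L^2}$ for all $T'$. This proves \eqref{tail}.

As in \eqref{two}, we have $|D(z,z')|\le C\sum_{m\in\{3,p\}}|G_m(z)-G_m(z')|^2$. For these $m$ and almost every time, $G_m(u)\in\Sigma$ by \eqref{local}, and so
\[
\|(\cT_h-1)G_m(u)\|_{L^2}\le|h|\,\|ZG_m(u)\|_{L^2}\le C|h|\,\big\||u|^{(m-1)/2}w\big\|_{L^2}.
\]
Put $v(t)=U(-t)u(t)$. Apply \eqref{diff} to $u$ and $\cT_hu$ between the times $t$ and $t'$, and let $t'\to\infty$. This gives
\begin{multline*}
h^{-2}\Big|\|(\cT_h(0)-1)v(t)\|_{L^2}^2-\|(\cT_h(0)-1)u_+\|_{L^2}^2\Big|\\
\le C\int_t^\infty\!\!\int\big(|u|^2+|u|^{p-1}\big)|w|^2 .
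\end{multline*}
Let $h\to0$ and then $t\to\infty$. By \eqref{tail}, $Z(0)u_+\in L^2$ and $\|Z(0)v(t)\|_{L^2}\to\|Z(0)u_+\|_{L^2}$. Hence $u_+\in\Sigma$ and $\|v(t)\|_\Sigma\to\|u_+\|_\Sigma$. Together with convergence in $L^2$, this gives $v(t)\to u_+$ in $\Sigma$. \qed

\end{document}
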